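\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\dbar{\bar\partial}
\def\w{\wedge}
\def\E{{\mathcal E}}
\def\hE{\widehat{\mathcal E}}
\def\Ok{{\mathcal O}}
\def\hO{\widehat{\mathcal O}}
\def\K{{\mathcal K}}
\def\Pr{{\mathcal P}}
\def\L{{\mathcal L}}
\def\F{{\mathcal F}}
\def\m{{\mathfrak m}}
\def\rank{{\rm rank}\,}
\def\dist{{\rm dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Koppelman formulas with minimal singular support]{Koppelman formulas with
minimal singular support on an analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a reduced analytic space of pure dimension. The Koppelman formulas of
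Andersson and Samuelsson solve the $\dbar$-equation with smooth data outside
$X_{sing}$. We find the smallest closed set that can replace $X_{sing}$ in these
formulas: it is the closure of the set of points where the equation is obstructed in
formal power series. We also give a criterion for an individual form to have a smooth
solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced analytic subset, of pure dimension $n$, of a pseudoconvex domain
$\Omega\subset\C^N$. We denote by $\E_{0,q}(X)$ the space of pull-backs to $X_{reg}$ of
smooth $(0,q)$-forms in $\Omega$, with the quotient topology, and call its elements
smooth forms on $X$. The same notation is used for open subsets of $X$. Fix
$\Omega'\subset\subset\Omega$ and put $X'=X\cap\Omega'$. For a closed set $Z$ let
$\delta_Z=\min(1,\dist(\cdot,Z))$, with $\delta_\emptyset=1$.

Henkin and Polyakov \cite{HP} solved the $\dbar$-equation with smooth data on the
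regular part of a complete intersection. For general $X$, Andersson and Samuelsson
\cite[Theorem~1.1]{AS1} constructed linear operators
$\K\colon\E_{0,q+1}(X)\to\E_{0,q}(X'_{reg})$ and $\Pr\colon\E_{0,0}(X)\to\Ok(\Omega')$
such that
\begin{align}
\phi&=\dbar\K\phi+\K\dbar\phi, &&\phi\in\E_{0,q}(X),\ q\ge1,\label{kop1}\\
\phi&=\K\dbar\phi+\Pr\phi, &&\phi\in\E_{0,0}(X),\label{kop2}
\end{align}
on $X'_{reg}$, and $\K\phi=O(\delta_{X_{sing}}^{-M})$ for some $M$. There need not be a
solution that is smooth on $X$, see \cite[Example~1]{AS2}. For this reason Dolbeault
resolutions of $\Ok^X$ have been built from other sheaves; see \cite{AS2}, its references
to work of Ancona and Gaveau, and \cite{Ba}. Here we keep the smooth forms and determine
which singular points have to be excluded.

For $x\in X$ let $F^q_x$ be the space of $(0,q)$-forms whose coefficients are formal power
series in $z-x$ and $\bar z-\bar x$. Let $\hE^q_x$ be its quotient by the Taylor series of
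the germs of smooth forms with vanishing pull-back to $X_{reg}$. Then $(\hE_x^\bullet,\dbar)$
is a complex, the completion of the stalk of $\E_{0,\bullet}$ at $x$. We say that $X$ is
{\it formally acyclic} at $x$ if $H^q(\hE_x^\bullet)=0$ for all $q\ge1$, and we put
$$
\Sigma(X)=\text{the closure of }\{x\in X;\ X\text{ is not formally acyclic at }x\}.
$$
Clearly $\Sigma(X)\subset X_{sing}$. Our main result is the following.

\begin{thm}\label{main}
Let $\Sigma$ be a closed subset of $X$ that contains $\Sigma(X)$. There are continuous
linear operators
$$
\K\colon\E_{0,q+1}(X)\to\E_{0,q}(X'\setminus\Sigma),\qquad
\Pr\colon\E_{0,0}(X)\to\Ok(\Omega')
$$
such that \eqref{kop1} and \eqref{kop2} hold on $X'\setminus\Sigma$. If $\Sigma$ is
subanalytic, they can be chosen so that, for some $C$, $M$ and $l$,
\begin{equation}\label{growth}
|\K\phi(z)|\le C\,\delta_\Sigma(z)^{-M}\|\phi\|_{C^l},\qquad z\in X'_{reg}\setminus\Sigma .
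\end{equation}
\end{thm}

In \eqref{growth} we use the metric induced from $\C^N$, and $\|\phi\|_{C^l}$ is the norm,
over a fixed compact subset of $\Omega$, of any extension of $\phi$. The choice
$\Sigma=X_{sing}$ gives back \cite[Theorem~1.1]{AS1}. In general $\K\phi$ is smooth, in the
ambient sense, across all of $X'_{sing}\setminus\Sigma$. For instance, $\Sigma(X)$ is empty
for toric varieties, quotient singularities, hyperplane arrangements and the Whitney
umbrella, and it is finite if $X$ has normal crossings outside a finite set, see
Example~\ref{qh}.

The set $\Sigma(X)$ cannot be made smaller.

\begin{thm}\label{converse}
Let $x\in X$. If every germ at $x$ of a smooth $\dbar$-closed form of positive degree is
$\dbar$ of a smooth germ, then $X$ is formally acyclic at $x$.
\end{thm}

Thus, if $\Sigma\subset X$ is closed and the conclusion of Theorem~\ref{main} holds with
$\Omega$ replaced by any ball in $\Omega$, then $\Sigma\supset\Sigma(X)$. Together the two
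theorems give

\begin{cor}
On a reduced complex space $X$ of pure dimension, $X\setminus\Sigma(X)$ is the largest open
set on which the sheaves $\E_{0,\bullet}$ form a resolution of $\Ok^X$.
\end{cor}

We put no condition on the local branches of $X$, so $X$ need not be coherent as a real
analytic set. Formal acyclicity resembles the Poincar\'e lemma for holomorphic forms on
$X$, studied in \cite{Re,Fe,Jo}, but it is a different condition. In Example~\ref{red} we
find a surface on which that lemma holds at every point, although $\Sigma(X)\ne\emptyset$.

The same method decides when a given form has a smooth solution across $\Sigma(X)$.

\begin{thm}\label{indiv}
Let $q\ge1$, and let $\Sigma\subset X$ be a closed subanalytic set such that
$H^p(\hE^\bullet_x)=0$ for $1\le p<q$ and $x\in X\setminus\Sigma$. Assume that
$\phi\in\E_{0,q}(X)$ satisfies the following conditions.

\smallskip\noindent
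(i) For each $x\in X$, the image of $\phi$ in $\hE^q_x$ is $\dbar$-exact.

\smallskip\noindent
(ii) There is $v\in\E_{0,q-1}(X)$ such that $\phi-\dbar v$ is zero in $\hE^q_x$ for all
$x\in\Sigma$.

\smallskip\noindent
Then there is $u\in\E_{0,q-1}(X')$ with $\dbar u=\phi$.
\end{thm}

Both conditions are necessary for a smooth solution on $X$. If $\Sigma$ is discrete, then
(ii) follows from (i) by Borel's lemma. Hence formal solvability at each point suffices for
$(0,1)$-forms on any $X$, and for all forms if the singularities are isolated. One might
hope that it always suffices. This is false already for $(0,2)$-forms on a surface, see
Example~\ref{line}.

\begin{remark}
Unlike the operators in \cite{AS1}, ours are not given by explicit kernels, and the proof
gives no value for $M$. We do not know whether $\Sigma(X)$ is always subanalytic.
\end{remark}

In Section~\ref{formal} we describe $\hE_x^\bullet$ by means of a resolution of
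singularities. In Section~\ref{finite} we pass from formal solutions to solutions of class
$C^k$. The induction over strata, with loss of derivatives, is modelled on \cite{BMP,BCM},
and on each stratum we use Spencer's resolution of a space of jets, \cite{Sp}.
Theorem~\ref{main} is proved in Section~\ref{mainproof}. There we use the residue currents
of \cite{AW}, as in \cite{AS1}, and an approximation argument from the splitting theory of
Vogt and Wagner, \cite{VW}. Section~\ref{others} contains the remaining proofs and
Section~\ref{exsec} the examples.

\section{The formal Dolbeault complex of $X$}\label{formal}

We may shrink $\Omega$ slightly. Fix a resolution of singularities $\pi\colon Y\to X$ that is
an isomorphism over $X_{reg}$ and factors through the Nash blow-up. Then the tangent bundle
of $X_{reg}$ extends to a holomorphic subbundle $\mathcal T$ of $Y\times\C^N$.

Call a linear functional on $F^q_x$ {\it finite} if it involves only finitely many
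coefficients. Since $F_x^q$ is the algebraic dual of the space of finite functionals, the
following holds.

\smallskip\noindent
(A) A finite functional that vanishes on the common kernel of a family of finite
functionals is a linear combination of finitely many of them.

\smallskip\noindent
(B) A system of linear equations given by finite functionals is solvable if each finite
subsystem is.

\smallskip
For $y\in\pi^{-1}(x)$ we let $\pi_y^*$ denote the pull-back of formal forms from $x$ to $y$.

\begin{lma}\label{formlma}
(i) An element $u\in F^q_x$ is zero in $\hE^q_x$ if and only if $\pi_y^*u=0$ for all
$y\in\pi^{-1}(x)$. It is enough to test one point $y$ in each connected component of
$\pi^{-1}(x)$.

\smallskip\noindent
(ii) The natural map $\hO^X_x\to H^0(\hE^\bullet_x)$ is an isomorphism.
\end{lma}

\begin{proof}
Let $X_i$ be the irreducible components of the germ $(X,x)$. Let $\Ok_i$ be the local ring of
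$X_i$, and $A^q_i$ the module of holomorphic $q$-forms on $X_i$ modulo torsion. Regarding
$\bar z$ as an independent variable, we have a natural map
$$
F^q_x\to\bigoplus_i\hO_i\,\widehat\otimes\,\overline{\widehat A{}^q_i}.
$$
It is the completion of a map of finitely generated modules over $\C\{z-x,\bar z-\bar x\}$.
Hence its kernel is generated by real analytic forms that vanish on $X_{reg}$. By Borel's
lemma, the elements of the kernel are therefore zero in $\hE^q_x$. It is also clear that
$\pi^*_yu=0$ for all $y$ if $u$ is zero in $\hE_x^q$.

Near each connected component of $\pi^{-1}(x)$, the map $\pi$ takes its values in one $X_i$,
and every $i$ occurs. So (i) follows if $\pi^*_y$ is injective on
$\hO_i\widehat\otimes\overline{\widehat A{}^q_i}$ when $(Y,y)$ is mapped into $X_i$. It suffices
to consider the two factors separately. Choose coordinates $z'=(z_1,\dots,z_n)$ centered at
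$x$ such that $\Ok_i$ is finite over $\C\{z'\}$. The Jacobian of $z'\circ\pi$ is not zero, so
$\pi_y^*$ is injective on $\C[[z']]$. The ring $\hO_i$ is a domain, finite over $\C[[z']]$, so
each of its nonzero ideals meets $\C[[z']]$ nontrivially. Thus $\pi_y^*$ is injective on
$\hO_i$. Next, some nonzero $g\in\Ok_i$ multiplies $A^q_i$ into the free module spanned by the
$dz'_I$. Multiplication by $g$ is injective on $A_i^q$, hence on $\widehat A^q_i$, and the forms
$\pi^*_ydz'_I$ are independent. Thus $\pi^*_y$ is injective on $\widehat A^q_i$.

The map in (ii) is injective since $\hO^X_x\to\oplus\hO_i$ is. If $u$ is a closed formal
function, then each $\pi^*_yu$ is formally holomorphic, and so it is the pull-back of the
holomorphic part $u_0$ of $u$. By (i), $u=u_0$ in $\hE^0_x$.
\end{proof}

We need the composite function theorem of Bierstone and Milman \cite{BM}, in the following
form. If $p\colon M_1\to M_2$ is a proper real analytic map of manifolds with semianalytic
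image, then $p^*C^\infty(M_2)$ is closed in $C^\infty(M_1)$.

\begin{lma}\label{closed}
For each open $D\subset\Omega$, the map $\pi^*$ is a homeomorphism of $\E_{0,q}(X\cap D)$ onto a
closed subspace of $\E_{0,q}(\pi^{-1}D)$.
\end{lma}

\begin{proof}
Over $D$, the natural map $p\colon\mathcal T^{\oplus q}\to D\times(\C^N)^q$ is proper and
holomorphic, so its image is analytic. Let $\psi$ be a smooth section of
$\Lambda^q\overline{\mathcal T}{}^*$ that is a limit of restrictions of smooth forms in $D$. As
a function on $\mathcal T^{\oplus q}$ it equals $g\circ p$ for some smooth
$g(z,v_1,\dots,v_q)$. Take the part of the Taylor expansion of $g$ at $v=0$ that is antilinear
in each $v_j$, and alternate it. We get a smooth form in $D$ that restricts to $\psi$. Hence
the restrictions form a closed subspace.

The bundle map $\Lambda^q\overline{\mathcal T}{}^*\to\Lambda^{0,q}T^*Y$ is real analytic and
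generically injective. On smooth sections it is injective and has closed range, by
\cite[Chapter~VI]{Ma}. The lemma now follows from the open mapping theorem.
\end{proof}

We compare $\E_{0,\bullet}$ with a resolution of $\Ok^X$ by means of a mapping cone. Fix a
free resolution
$$
0\to\Ok(L_r)\stackrel{f}{\to}\cdots\stackrel{f}{\to}\Ok(L_1)\stackrel{f}{\to}\Ok(L_0)
$$
of $\Ok^X$ in $\Omega$, where the $L_j$ are trivial bundles and $L_0=\C$. Give an $L_j$-valued
$(0,q)$-form the degree $q-j$, and let $\L^t$ be the bundle of $L$-valued forms of degree $t$.
With the usual sign rule, $\nabla=\dbar-f$ has degree $1$ and $\nabla^2=0$. We write
$\epsilon s$ for the $L_0$-component of $s$. The coefficients of
$\epsilon\nabla s-\dbar\epsilon s$ vanish on $X$. Put
$$
\F^t=\L^t\oplus\Lambda^{0,t-1}T^*\Omega,\qquad d(s,u)=(\nabla s,\ \epsilon s-\dbar u).
$$
From now on a {\it section} is a section of $\F$. If $\alpha$ is a $(0,i)$-form, we put
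$\alpha\cdot(s,u)=(\alpha\w s,(-1)^i\alpha\w u)$. Then
\begin{equation}\label{leib}
d(\alpha\cdot\Phi)=\dbar\alpha\cdot\Phi+(-1)^i\alpha\cdot d\Phi .
\end{equation}
For $\Phi=(s,u)$ let $\Phi^\sharp=(s,\pi^*u)$, and write $\Phi\equiv\Psi$ if
$\Phi^\sharp=\Psi^\sharp$. Then $d$ respects $\equiv$, and $d^2\Phi\equiv0$.

Let $\widehat\F_x$ be the complex of formal sections at $x\in\Omega$, with the second component
taken in $\hE_x$ (which is zero if $x\notin X$). By the formal Dolbeault lemma and the
flatness of completion, the formal complex $\L$ has cohomology $\hO^X_x$ in degree $0$ and no
other. The long exact sequence of the cone and Lemma~\ref{formlma}~(ii) therefore give
\begin{equation}\label{cone}
H^t(\widehat\F_x)=0,\quad t\le1,\qquad H^t(\widehat\F_x)=H^{t-1}(\hE^\bullet_x),\quad t\ge2 .
\end{equation}

\section{Construction of solutions of finite order}\label{finite}

In this section subanalytic means globally subanalytic. We use the standard facts about such
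sets and maps (stratifications, definable choice, triviality, $C^k$ cutoff functions and
\L ojasiewicz inequalities), see \cite{DM}. Let $A\subset B\subset\Omega$ be compact subanalytic
sets and let $q\ge1$. We assume that
\begin{equation}\label{hyp}
H^t(\widehat\F_x)=0,\qquad t\le q,\ x\in B\setminus A.
\end{equation}

Partition $B$ into finitely many connected subanalytic analytic manifolds, called cells,
compatible with $A$ and $X$. We can arrange that over each cell $C\subset X$ there are analytic
subanalytic sections $y_1,y_2,\ldots$ of $\pi$, finite in number, that meet every connected
component of every fiber. We can also arrange that each $y_i(C)$ is relatively compact in a
coordinate chart. For $x\in B$ and $\Phi=(s,u)$, let $j^k_x\Phi$ consist of the $k$-jet of $s$
at $x$ and, if $x\in X$, the $k$-jets of $\pi^*u$ at the points $y_i(x)$.

On each cell, $j^k_x$ is a linear map of the $k$-jet of $\Phi$ at $x$, and its matrix is analytic
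and subanalytic in $x$. By Lemma~\ref{formlma}, a formal section is zero in $\widehat\F_x$ if and
only if it is annihilated by all $j^k_x$. If $j^0_x\Phi=0$ for all $x$ in an open set, then
$\Phi\equiv0$ there, since $\pi^{-1}(X_{reg})$ is dense in $Y$. We say that $\Phi$ is
{\it $k$-exact} at $x$ if $j^k_x\Phi=j^k_xdU$ for some polynomial section $U$.

\begin{lma}\label{unif}
For each $k$ there is $k'\ge k$ such that the following holds.

\smallskip\noindent
(a) If $x\in B$ and $j^{k'}_x(s,u)=0$, then the $k$-jet of $\pi^*u$ vanishes at every point of
$\pi^{-1}(x)$.

\smallskip\noindent
(b) If $x\in B\setminus A$, $\deg\Phi\le q$ and $j^{k'}_xd\Phi=0$, then $\Phi$ is $k$-exact at
$x$.
\end{lma}

\begin{proof}
We may assume that the sections are polynomials. Fix a cell $C$. In case (b), let $P_l$,
$l\ge k$, be the set of $x\in C$ where the statement fails with $k'=l$. In case (a), fix a
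compact coordinate box in $Y$, and let $P_l$ be the set of points $y$ in the box, lying over
$C$, where it fails with $k'=l$. The sets $P_l$ are subanalytic and decrease with $l$. Their
intersection is empty, by (A) combined with Lemma~\ref{formlma} and \eqref{hyp}, respectively.
We must show that some $P_l$ is empty.

Each $P_l$ is defined by a condition on the ranks of matrices that are analytic in $x$, or in
$x=\pi(y)$ and $y$. This is clear for (a). For (b), let $\alpha$, $\beta$ and $\gamma$ be the maps
$j^l_xd$, $j^k_x$ and $j^k_xd$ on polynomial sections of polynomial degree at most $l+1$. The
statement says that $\beta(\ker\alpha)\subset{\rm im}\,\gamma$, that is,
$$
\rank\begin{pmatrix}\alpha&0\\ \beta&\gamma\end{pmatrix}=\rank\alpha+\rank\gamma .
$$
Suppose that no $P_l$ is empty. Then $\dim P_l$ is a constant $e$ for $l\ge l_0$. Decompose
$P_{l_0}$ into finitely many connected subanalytic analytic manifolds. One of them, $V$, has
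dimension $e$ and meets every $P_l$ in a set with interior points in $V$. The ranks that define
$P_l$ are constant on an open dense subset of $V$, so $P_l$ contains this subset. By Baire's
theorem the $P_l$ have a common point, which is a contradiction.
\end{proof}

Let $\|\Phi\|_l$ be the $C^l$-norm of $\Phi^\sharp$ over a fixed compact neighborhood of $B$ in
$\Omega$, and let $|U|_k$ be the ordinary $C^k$-norm.

\begin{prop}\label{key}
Let $Z$ be a compact subanalytic set with $A\subset Z\subset B$, let $k\ge0$ and $0<c<1$. There
is an $l$ with the following property. Consider the $C^l$ sections $\Phi$ of degree at most $q+1$
that are $l$-exact at each point of $Z$ and satisfy $j^l_x\Phi=0$ for $x\in A$. On this space
there is a linear operator $\Phi\mapsto U$, of degree $-1$, such that

\smallskip\noindent
(i) $U$ is of class $C^{k+1}$ with compact support in $\Omega$, its $(k+1)$-jet vanishes on $A$,
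and $|U|_{k+1}\le C\|\Phi\|_l$;

\smallskip\noindent
(ii) $j^k_x(\Phi-dU)=0$ for all $x\in Z$;

\smallskip\noindent
(iii) if $z\notin A$ and $\Phi\equiv0$ over the ball with center $z$ and radius $c\delta_A(z)$,
then $U=0$ near $z$.
\end{prop}

\begin{proof}
We use induction over $e=\dim(Z\setminus A)$. If $Z=A$ we take $U=0$.

\smallskip\noindent{\it Step 1: Choices that are independent of $\Phi$.}
With the notation of Lemma~\ref{unif}, put $\kappa_e=k$ and $\kappa_{i-1}=\kappa_i'+1$. Choose a
compact subanalytic set $Z'$ with $A\subset Z'\subset Z$ and $\dim(Z'\setminus A)<e$, such that
$S=Z\setminus Z'$ is an analytic manifold of dimension $e$. We also require that each component of
$S$ lies in a cell and that the maps $j^{\kappa_i}_xd$ have constant rank on it. Let $h^i_x$ be
the Moore--Penrose inverse of the restriction of $j_x^{\kappa_i}d$ to polynomials of degree at most
$\kappa_i+1$. It is analytic and subanalytic in $x\in S$, and
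\begin{equation}\label{mp}
j_x^{\kappa_i}\big(d\,h^i_x\,j^{\kappa_i}_x\Psi-\Psi\big)=0\quad\text{if $\Psi$ is $\kappa_i$-exact at }x.
\end{equation}

Let $V\subset\subset\Omega$ be a subanalytic tubular neighborhood of $S$, disjoint from $Z'$, with
an analytic subanalytic retraction $\rho\colon V\to S$ such that
$|\rho(z)-z|\le c\,\delta_{Z'}(z)/4$. Let $\theta$ be a subanalytic $C^{k+1}$ function on
$\C^N\setminus Z'$ that is $1$ near $S$ and has its support in $V$. By \L ojasiewicz' inequality,
any continuous subanalytic function on $V$ is bounded on the support of $\theta$ by a constant
times a power of $1/\delta_{Z'}$.

Let $l_1$ be a large number, to be fixed in Step~3. The induction hypothesis, applied to $Z'$,
$l_1$ and $c/4$, gives an $l\ge l_1$ and a section $U'$. Then $\Psi=\Phi-dU'$ is of class $C^{l_1}$
and is $l_1$-exact on $Z$. Moreover, $j^{l_1}_x\Psi=0$ on $Z'$ and $\|\Psi\|_{l_1}\le C\|\Phi\|_l$.

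\smallskip\noindent{\it Step 2: Solution along $S$.}
We consider families $v(x,\cdot)$ of sections, with parameter $x\in S$, and differential forms on
$S$ with values in sections. Let $d_S$ be the exterior derivative in $x$; the operators $d$ and
$j^\kappa_x$ act on the coefficients. For an $i$-form $\omega$ on $S$ and a section $P$, put
$$
\sigma(\omega\otimes P)=(\rho^*\omega)^{0,i}\cdot P .
$$
For a general $i$-form $v$ this means that we substitute $x=\rho(z)$ and take the
$(0,i)$-components of the differentials. Thus $\sigma v$ is a section over $V$, and by
\eqref{leib},
\begin{equation}\label{sig}
d\,\sigma v=\sigma d_Sv+(-1)^i\sigma dv .
\end{equation}
Suppose that $j^\kappa_xv(x,\cdot)=0$ for all $x\in S$. Differentiating this identity along $S$, we
see that $v(x,\cdot)^\sharp$ has vanishing $\kappa$-jet, in both variables jointly, at the points
$(x,x)$ and $(x,y_i(x))$. It follows that
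\begin{equation}\label{jets}
j_x^{\kappa-1}d_Sv(x,\cdot)=0\quad\text{and}\quad j^\kappa_x\sigma v=0,\qquad x\in S .
\end{equation}

Let $v_0=\Psi$, a family that does not depend on $x$, and define recursively
$$
u_i(x,\cdot)=h^i_x\,j^{\kappa_i}_xv_i(x,\cdot),\qquad v_{i+1}=d_Su_i,\qquad 0\le i\le e .
$$
Here $u_i$ and $v_i$ are $i$-forms on $S$, $d_Sv_i=0$, and $v_{e+1}=0$. We claim that
\begin{equation}\label{zig}
j_x^{\kappa_i}(du_i-v_i)=0,\qquad x\in S .
\end{equation}
For $i=0$ this is \eqref{mp}. If it holds for $i-1$, then \eqref{jets} gives
$j_x^{\kappa_{i-1}-1}dv_i=0$. The coefficients of $v_i$ are sections of degree $\deg\Phi-i\le q$,
so they are $\kappa_i$-exact at $x$ by Lemma~\ref{unif}~(b). Now \eqref{mp} gives \eqref{zig}.

Put $U''=\sum_i\eta_i\,\sigma u_i$, where $\eta_0=1$ and $\eta_i=(-1)^{i+1}\eta_{i-1}$. By
\eqref{sig},
$$
dU''-\Psi=\sigma(du_0-v_0)+\sum_{i=1}^e\eta_{i-1}\,\sigma(v_i-du_i).
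$$
In view of \eqref{jets} and \eqref{zig}, $j^k_x(\Psi-dU'')=0$ for $x\in S$.

\smallskip\noindent{\it Step 3: Estimates at $Z'$.}
Each derivative of order at most $k+1$ of $\theta U''$ at $z$ is a finite sum of products of two
factors. One factor is a continuous subanalytic function that is independent of $\Phi$ and $l_1$.
The other one is a derivative of $\Psi^\sharp$ at $\rho(z)$ or at some $y_i(\rho(z))$, of order at
most $b$, where $b$ is independent of $l_1$. The first factors are $O(\delta_{Z'}^{-M})$, with $M$
independent of $l_1$.

Given $\nu>b$, take $l_1\ge\nu'$. By Lemma~\ref{unif}~(a), the $\nu$-jet of $\Psi^\sharp$ vanishes
everywhere over $Z'$. By \L ojasiewicz' inequality there is a $\beta\in(0,1]$ such that
$\delta_{\pi^{-1}Z'}(y)\le C\delta_{Z'}(\pi(y))^\beta$ on $\pi^{-1}B$, where we use any Riemannian
distance on $Y$. By Taylor's formula, the second factors are therefore bounded by
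$C\delta_{Z'}(z)^{\beta(\nu-b)}\|\Psi\|_{l_1}$. Choose $\nu$ so that $\beta(\nu-b)\ge M+2$. Then
$\theta U''$, extended by zero, is of class $C^{k+1}$, its $(k+1)$-jet vanishes on $Z'$, and
$|\theta U''|_{k+1}\le C\|\Phi\|_l$.

It follows that $U=U'+\theta U''$ satisfies (i) and (ii). Under the assumption in (iii), $U'$
vanishes on the concentric ball of half the radius, so $\Psi\equiv0$ there. Since $U''(z)$ only
depends on a jet of $\Psi^\sharp$ over $\rho(z)$, and $\delta_{Z'}\le\delta_A$, we get (iii).
\end{proof}

\begin{cor}\label{contr}
Let $D\subset\subset\Omega$ be an open subanalytic set such that $X$ is formally acyclic at each
point of $X\cap D$, and let $k\ge1$. There are $l$, $M$, $C$ and a linear operator $H$ of degree
$-1$, from $C^l$ sections over $D$ to $C^k$ sections over $D$, such that
$$
dH\Phi+Hd\Phi\equiv\Phi
$$
if $\Phi$ is of class $C^{l+1}$. The derivatives of $H\Phi$ of order at most $k$ at $z\in D$ are
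bounded by $C\delta_{\partial D}(z)^{-M}$ times the $C^l$-norm of $\Phi^\sharp$ over the ball with
center $z$ and radius $\delta_{\partial D}(z)/2$. In particular, $H\Phi$ only depends on
$\Phi^\sharp$.
\end{cor}

\begin{proof}
Take $Z=B=\overline D$, $A=\partial D$, and $c$ small. By \eqref{cone}, \eqref{hyp} holds for all
$q$. Assume first that $\Phi$ has compact support in $D$. We define $H$ by descending induction
over the degree, letting $H\Phi$ be the result of applying the operator in Proposition~\ref{key}
to $\Phi_1=\Phi-Hd\Phi$.

This is legitimate if $H$ has been constructed in the higher degrees with sufficiently large $k$.
Indeed, $\Phi_1$ has compact support in $D$ by (iii), and $d\Phi_1\equiv Hd^2\Phi=0$. So $\Phi_1$
is exact to the required order by Lemma~\ref{unif}~(b). There are only finitely many degrees, and
we obtain $dH\Phi+Hd\Phi\equiv\Phi$ and $|H\Phi|_k\le C\|\Phi\|_l$.

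If $c$ is small enough, then $H\Phi$ near $z$ only depends on $\Phi^\sharp$ over the ball with
center $z$ and radius $\delta_{\partial D}(z)/8$. For a general $\Phi$ we can thus define
$H\Phi=H(\chi\Phi)$ near $z$. Here $\chi$ is $1$ on the ball of radius $\delta_{\partial D}(z)/4$,
is supported in the ball of twice that radius, and has derivatives of order $i$ that are
$O(\delta_{\partial D}(z)^{-i})$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Choose open sets $\Omega'\subset\subset\Omega_1\subset\subset D^0\subset\subset\Omega$, with $D^0$
subanalytic, and put $D=D^0\setminus\Sigma$. Let $\|\phi\|_l$ be the $C^l$-norm of $\pi^*\phi$ over
$\overline{D^0}$, and let $|\phi|_*$ be the supremum of $\pi^*\phi$ over a compact neighborhood of
$\overline{D^0}$. We write $[\cdot,\cdot]$ for graded commutators.

We first turn the operators in Corollary~\ref{contr} into one with smooth values. The point of
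the next lemma is that the seminorm $|\phi|_*$ does not depend on $W$.

\begin{lma}\label{approx}
Let $W\colon\E_{0,q}(X)\to C^{m+1}(D)$ be linear. Assume that for some $l$, the $C^{m+1}$-norm of
$W\phi$ on each compact subset of $D$ is bounded by a constant times $\|\phi\|_l$. For each
$\eta>0$ there is a continuous linear map $\widetilde W\colon\E_{0,q}(X)\to C^\infty(D)$ such that
$|W\phi-\widetilde W\phi|_m\le\eta|\phi|_*$ on $D$.
\end{lma}

\begin{proof}
Using a locally finite partition of unity, with errors $2^{-i}\eta$, we may assume that all $W\phi$
have support in a fixed compact set. Localize $\pi^*\phi$ to finitely many coordinate cubes that
cover $\pi^{-1}\overline{D^0}$ and expand in Fourier series. Let $c_\nu(\phi)$, $\nu\ge1$, be the
coefficients, ordered by increasing frequency. Then $\phi\mapsto(c_\nu)$ is a continuous map to
the rapidly decreasing sequences, $|c_\nu|\le C|\phi|_*$, and
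$\|\phi\|^2_l\le C\sum\nu^{2b}|c_\nu|^2$ for some $b$.

The last sum defines a Hilbert space, and $W$ extends to a bounded operator on it. Hence
$W\phi=\sum c_\nu(\phi)w_\nu$, where $|w_\nu|_{m+1}\le C\nu^b$. Let $\widetilde w_\nu$ be the
mollification of $w_\nu$ at scale $\eta'\nu^{-b-2}$. Then
$|w_\nu-\widetilde w_\nu|_m\le C\eta'\nu^{-2}$, and every $C^i$-norm of $\widetilde w_\nu$ grows at
most polynomially in $\nu$. We take $\widetilde W\phi=\sum c_\nu(\phi)\widetilde w_\nu$ with $\eta'$
small.
\end{proof}

\begin{prop}\label{ah}
There are continuous linear operators $a$, from $\E_{0,q}(X)$ to the smooth sections of $\L^q$ over
$D$, and $h\colon\E_{0,q}(X)\to\E_{0,q-1}(X\cap D)$, such that
\begin{equation}\label{aheq}
\nabla a=a\dbar\ \text{ in }D,\qquad 1=\epsilon a+[\dbar,h]\ \text{ on }X\cap D .
\end{equation}
If $\Sigma$ is subanalytic and $k$ is given, they can be chosen so that $a\phi$ and some $C^k$
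extension of $h\phi$ to $D$ have derivatives of order at most $k$ bounded by
$C\delta_{\partial D}^{-M}\|\phi\|_{C^l}$.
\end{prop}

\begin{proof}
If $\Sigma$ is subanalytic, put $D_j=D$ and $\chi_j=1$ for all $j$. Otherwise, exhaust $D$ by open
subanalytic sets $D_j\subset\subset D_{j+1}$, $j\ge-1$, and let $\chi_j$ be a cutoff function in
$D_j$ that is $1$ on $D_{j-1}$. For $j\ge0$ let $H_j$ be given by Corollary~\ref{contr} for $D_j$,
with orders $k_j$ and $l_j$ such that $k_j\ge k+j+2$ and $k_{j+1}\ge l_j+1$. Then $W_j=H_jH_{j+1}$
satisfies
$$
[d,W_j]=dW_j-W_jd\equiv H_{j+1}-H_j\quad\text{in }D_j .
$$

We apply these operators only to the sections $(0,\phi)$, $\phi\in\E_{0,*}(X)$, which form a
subcomplex. By Lemma~\ref{approx} we can write $\chi_jW_j=\widetilde W_j+\Delta_j$, where
$\widetilde W_j$ is continuous with smooth values and
$$
\big|[d,\Delta_j](0,\phi)\big|_{k+j}\le2^{-j}\big(|\phi|_*+|\dbar\phi|_*\big)\quad\text{on }D .
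$$
The operator
$$
H^{(J)}=H_J-\sum_{j<J}[d,\widetilde W_j]+\sum_{j\ge J}[d,\Delta_j]
$$
is continuous with values in the $C^{k+J}$ sections over $D_{J-1}$, and $[d,H^{(J)}]\equiv1$. On
$D_{J-1}$ we have
$$
H^{(J+1)}-H^{(J)}=H_{J+1}-H_J-[d,\chi_JW_J]\equiv0 .
$$
Hence the $H^{(J)}(0,\phi)^\sharp$ define a single smooth pair over $D$, which depends continuously
on $\phi$. On each compact set and in each $C^m$-norm, its second component is a limit of
pull-backs of smooth forms in $D$. By Lemma~\ref{closed} the pair is therefore
$(a\phi,-\pi^*h\phi)$, with $a$ and $h$ continuous as stated. Since $d(0,\phi)=(0,-\dbar\phi)$, the
two components of $[d,H^{(J)}]\equiv1$ are \eqref{aheq}. In the subanalytic case $H^{(0)}$ is
defined in all of $D$ and gives the estimate.
\end{proof}

It remains to solve $\nabla s=a\phi$. This is not automatic, since $D$ need not be pseudoconvex.
We use two homotopy operators in the ambient space.

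\begin{lma}\label{amb}
(i) Let $\omega_1\subset\subset\omega_2\subset\Omega$ be open sets, with $\omega_2$ pseudoconvex.
There is a continuous operator $T$ of degree $-1$, from $L$-valued currents in $\omega_2$ to
$L$-valued currents in $\omega_1$, that preserves smoothness and has the following property. The
current $s-[\nabla,T]s$ is zero if $\deg s>0$, and it is a holomorphic function if $\deg s=0$.

\smallskip\noindent
(ii) For each $c>0$ there is an operator $G$ of degree $-1$ on $L$-valued currents in $D$ such that
$S=1-[\nabla,G]$ has a smooth kernel, each derivative of which is bounded by a constant times a
power of $1/\delta_{\partial D}(z)$. Both kernels have support where
$|\zeta-z|\le c\delta_{\partial D}(z)$. The operator $G$ is continuous on smooth forms, and its
kernel is integrable in $\zeta$, uniformly in $z$.
\end{lma}

\begin{proof}
Suppose that $T_0$ is an operator on scalar $(0,*)$-currents with $1-[\dbar,T_0]=P_0$, and let it
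act on the coefficients of $L$-valued currents. Then $A=1-[\nabla,T_0]=P_0+[f,T_0]$ commutes with
$\nabla$, and $[f,T_0]$ maps $L_j$-valued currents to $L_{j-1}$-valued ones. Moreover,
$$
1-A^{r+1}=[\nabla,\,T_0(1+A+\cdots+A^r)],
$$
and every nonzero term in the expansion of $A^{r+1}$ contains a factor $P_0$.

For (i), take $T_0$ from the Koppelman formula with a compactly supported weight that is
holomorphic in $z$, see \cite[Section~3]{AS1}. It acts on currents by duality. We use it $r+1$
times, on a decreasing sequence of pseudoconvex sets between $\omega_2$ and $\omega_1$. Here $P_0$
annihilates forms of positive antiholomorphic degree and maps functions to holomorphic functions.
So $A^{r+1}s=0$ if $\deg s>0$. If $\deg s=0$, then $P_0s$ is a holomorphic section of $L_0$, and
$[f,T_0]$ annihilates such sections. This proves (i).

For (ii), let $T_0$ be given by the Bochner--Martinelli kernel multiplied by
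$\chi(|\zeta-z|/c'\delta^*(z))$. Here $\chi$ is a cutoff function that is $1$ near $0$, $\delta^*$ is
a regularized distance to $\partial D$, and $c'$ is small. Then $P_0$ has a smooth kernel with the
stated bounds. Both $T_0$ and its transpose preserve $C^m$ for every $m$, with local bounds that are
powers of $1/\delta_{\partial D}$. Hence $S=A^{r+1}$ and $G=T_0(1+\cdots+A^r)$ are as required.
\end{proof}

Finally we recall the residue currents associated with the resolution $L$. By \cite{AW} there are
${\rm End}\,L$-valued currents $R$ of degree $0$ and $Q$ of degree $-1$ such that
\begin{equation}\label{res}
[\nabla,Q]s=s-Rs,\qquad Rs=R\epsilon s
\end{equation}
for smooth $s$. (In the notation there, $Q=-U$. The second equality holds because $L$ is a
resolution.)

By \cite[Section~2]{AS1}, $R$ is the limit of currents $\chi_\nu R$, where the $\chi_\nu$ vanish near
$X_{sing}$, and outside $X_{sing}$ it acts by integration over $X$ against a smooth form. By the
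Banach--Steinhaus theorem, the $\chi_\nu R$ have uniformly bounded order on $\overline{D^0}$. Hence
there is a $k$ such that $R$ and $Q$ have order at most $k$ there, and $Ru=0$ for every $C^k$ form $u$
with vanishing pull-back to $X_{reg}$. In particular, $\phi\mapsto R\phi$ is well defined for smooth
forms on $X$, and $\nabla R\phi=R\dbar\phi$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $a$ and $h$ from Proposition~\ref{ah}, with this $k$. Multiplying \eqref{aheq} by $R$ and using
\eqref{res}, we get
$$
R=a+[\nabla,\,Rh-Qa]\quad\text{in }D .
$$
Here and below $[\nabla,w]=\nabla w+w\dbar$ when $w$ is an operator of degree $-1$ defined on
$\E_{0,*}(X)$. By Lemma~\ref{amb}~(i), applied to $\Omega_1\subset\subset\Omega$, we also have
$$
R=[\nabla,TR]+\Pr\quad\text{in }\Omega_1,
$$
where $\Pr$ vanishes on forms of positive degree and maps $\E_{0,0}(X)$ continuously to
$\Ok(\Omega_1)$. Therefore
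$$
a-\Pr=[\nabla,w],\qquad w=TR-Rh+Qa,
$$
in $D\cap\Omega_1$.

Choose $G$ and $S$ as in Lemma~\ref{amb}~(ii), with $c<1/2$ so small that only points of $\Omega_1$ are
involved when $z\in\Omega'$. Both $S$ and $a-\Pr$ commute with the differentials. Hence, in
$\Omega'\setminus\Sigma$,
$$
a-\Pr=[\nabla,G](a-\Pr)+S[\nabla,w]=[\nabla,\,G(a-\Pr)+Sw].
$$
The operator $G(a-\Pr)+Sw$ is continuous with smooth values. We put
$$
\K=h+\epsilon\big(G(a-\Pr)+Sw\big).
$$
Since $\epsilon\nabla=\dbar\epsilon$ on $X$, it follows from \eqref{aheq} that $1=[\dbar,\K]+\Pr$ on
$X'\setminus\Sigma$. For degree reasons $\K$ vanishes on functions, so we get \eqref{kop1} and
\eqref{kop2}.

Assume that $\Sigma$ is subanalytic. The estimate in Proposition~\ref{ah} bounds $h\phi$ and
$G(a-\Pr)\phi$ by $C\delta_{\partial D}^{-M}\|\phi\|_{C^l}$. It also shows that $w\phi$ is a current of
fixed finite order on the ball with center $z\in\Omega'\setminus\Sigma$ and radius
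$c\delta_{\partial D}(z)$, with a norm that obeys a bound of the same type. So $Sw\phi$ obeys such a bound
as well. Since $\delta_{\partial D}$ is comparable to $\delta_\Sigma$ on $\Omega'\setminus\Sigma$, we get
\eqref{growth}.
\end{proof}

\section{Proofs of Theorems~\ref{converse} and \ref{indiv}}\label{others}

\begin{proof}[Proof of Theorem~\ref{converse}]
We may assume that $x=0$. Let $\E_0^\bullet$ be the stalk of $\E_{0,\bullet}$ at $0$. By Borel's lemma,
$\E^\bullet_0\to\hE^\bullet_0$ is surjective. Its kernel $I^\bullet$ consists of the germs that have a
representative that is flat at $0$. Multiplication by $\bar z_j/|z|^2$ is well defined on $I^q$, so the
Koszul complex of $z_1,\dots,z_N$ on $I^q$ is exact. Place the Koszul complex $K$ in degrees
$-N,\dots,0$. Then the total complexes $K\otimes\E_0^\bullet$ and $K\otimes\hE_0^\bullet$ have the same
cohomology. By assumption the first one has none in positive degrees.

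Suppose that $H=H^q(\hE^\bullet_0)\ne0$ for some $q\ge1$, and take $q$ maximal. The cohomology of
$K\otimes\hE^\bullet_0$ in degree $q$ is then $H/(z)H$. So $H=(z)H$, and thus $H=(z)^kH$ for all $k$. If
$\phi$ is a closed formal form of degree $q$, it follows that the equations $\pi_y^*(\phi-\dbar u)=0$,
$y\in\pi^{-1}(0)$, can be solved to any finite order. By (B) they have an exact formal solution. In view of
Lemma~\ref{formlma} this means that $H=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indiv}]
Replacing $\phi$ by $\phi-\dbar v$, we may assume that $\phi$ is zero in $\hE^q_x$ for $x\in\Sigma$. Choose
a pseudoconvex $\Omega_1$ with $\Omega'\subset\subset\Omega_1\subset\subset\Omega$ and a compact subanalytic
neighborhood $B$ of $\overline\Omega_1$ in $\Omega$, and put $A=\Sigma\cap B$. Then \eqref{hyp} holds by
\eqref{cone}. The section $\Phi=(0,\phi)$ has degree $q+1$. For every $l$ it is $l$-exact at all points of
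$B$, and $j^l_x\Phi=0$ on $A$.

Let $l(\nu)$ be the number in Proposition~\ref{key} for $Z=B$ and $k=\nu$, and choose an increasing
sequence $k_\nu\ge\max(\nu,l(\nu)')$. The proposition gives sections $U_\nu$ of class $C^{k_\nu+1}$, whose
$(k_\nu+1)$-jets vanish on $A$, such that $j_x^{k_\nu}(\Phi-dU_\nu)=0$ on $B$. By Lemma~\ref{unif}~(b),
$U_{\nu+1}-U_\nu$ is $l(\nu)$-exact on $B$. Using the proposition again, we find $W_\nu$ of class
$C^{\nu+1}$ such that $U_{\nu+1}-U_\nu\equiv dW_\nu$ in $\Omega_1$. Take a smooth $\widetilde W_\nu$ with
$|d(W_\nu-\widetilde W_\nu)|_\nu\le2^{-\nu}$ on $B$. The sections
$$
U_J-\sum_{\nu<J}d\widetilde W_\nu+\sum_{\nu\ge J}d(W_\nu-\widetilde W_\nu)
$$
are of class $C^J$ in $\Omega_1$, and they are all equivalent under $\equiv$. By Lemma~\ref{closed} they
are equivalent to a smooth section $(s,u)$, and $d(s,u)\equiv\Phi$. This means that $\nabla s=0$ in
$\Omega_1$ and $\phi=\epsilon s-\dbar u$ on $X\cap\Omega_1$. Since $\deg s=q\ge1$, Lemma~\ref{amb}~(i) gives
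$s=\nabla Ts$ in $\Omega'$. Thus $\phi=\dbar(\epsilon Ts-u)$ on $X'$.
\end{proof}

\section{Examples}\label{exsec}

\begin{ex}\label{qh}
Suppose that $X$ is quasi-homogeneous at $x$. That is, in some local embedding and some coordinates
centered at $x$, a vector field $\xi=\sum a_jz_j\partial/\partial z_j$ with all $a_j>0$ is tangent to
$X_{reg}$. The germ may be reducible. We adapt the contraction argument for holomorphic forms, cf.\
\cite{Re,Fe}.

Interior multiplication $\iota$ by $\bar\xi$ acts on $\hE^\bullet_x$. The operator
$E=\dbar\iota+\iota\dbar$ multiplies $z^\alpha\bar z^\beta d\bar z_I$ by
$\sum a_j\beta_j+\sum_{j\in I}a_j$. If $q\ge1$, it is therefore bijective on the quotient of $\hE^q_x$ by any
power of the maximal ideal, and hence on $\hE^q_x$. A closed $\phi$ is thus equal to $E\psi$ with $\psi$
closed, and then $\phi=\dbar\iota\psi$. So $X$ is formally acyclic at $x$.

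Toric varieties, quotient singularities, hyperplane arrangements, normal crossings and the Whitney umbrella
are quasi-homogeneous at every point. For them Theorem~\ref{main} holds with $\Sigma=\emptyset$.
\end{ex}

The two remaining examples are built from the curve $t\mapsto(t^3,t^7+t^8)$ of \cite[Example~1]{AS2}. It has
the following two properties. On the curve, $3z_1dz_2-7z_2dz_1=3t^{10}dt$. In any power series in $t^3$ and
$t^7+t^8$, the coefficients of $t^{10}$ and $t^{11}$ are equal.

\begin{ex}\label{red}
Let $\m$ be the maximal ideal of $\C\{t,v\}$, and let $w(t,v)\in\C^m$ be the tuple of all monomials of
degrees $12,\dots,23$. The map $p(t,v)=(t^3,t^7+t^8,w(t,v))$ is proper, and it is an embedding outside the
origin. Let $X_1=p(\C^2)$ and $X_2=\C^2\times\{0\}$. Then $X=X_1\cup X_2$ is a surface in $\C^2\times\C^m$
whose only singular point is $0$.

We claim that the Poincar\'e lemma holds at $0$ for holomorphic forms on $X$ modulo torsion. Since $X_2$ is
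smooth, it is enough to show that the complex $N^\bullet$ of forms that vanish on $X_2$ is exact. This is the
differential ideal generated by $w$, and we identify it with its pull-back under $p$.

The components of $w$ generate $\m^{12}$ over $\C\{t^{12},v^{12}\}$, so $N^0=\m^{12}$. The forms in $N^1$ have
coefficients in $\m^{11}$, so the closed ones belong to $dN^0$. The forms in $N^2$ have their coefficient in
$t^2\m^{11}+\m^{22}\subset t^2\m^{11}+v^{11}\m^{11}$. They can therefore be written
$d\big(g_1d(t^3)+g_2d(v^{12})\big)$ with $g_i\in\m^{12}$. This proves the claim.

Let $w_1$ be the coordinate that corresponds to $t^{12}$, and put
$$
\phi=w_1(3\bar z_1d\bar z_2-7\bar z_2d\bar z_1).
$$
This form vanishes on $X_2$, and $p^*\phi=3t^{12}\bar t^{10}d\bar t$, so it is $\dbar$-closed on $X$. If
$\dbar u=\phi$ formally at $0$, then the coefficients of $t^{12}\bar t^{10}$ and $t^{12}\bar t^{11}$ in $p^*u$
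are $0$ and $3/11$. But they are equal for every $u\in F^0_0$. Hence $\Sigma(X)=\{0\}$.
\end{ex}

\begin{ex}\label{line}
We show that condition (ii) in Theorem~\ref{indiv} cannot be omitted. Let $X\subset\C^3$ be the image of
$p(t,s)=(t^3,st^7+t^8,s)$. Where $s\ne0$, put $\tau=t/s$, $\zeta_1=z_1/s^3$ and $\zeta_2=z_2/s^8$. Then
$(\zeta_1,\zeta_2,s)$ are ambient coordinates, and $(\zeta_1,\zeta_2)=(\tau^3,\tau^7+\tau^8)$ on $X$. The form
$\omega=\frac{11}{3}(3\zeta_1d\zeta_2-7\zeta_2d\zeta_1)$ has poles only on $\{s=0\}$, and
$\omega=d(\tau^{11})$ on $X$.

Let $g(s)$ be a smooth function whose Taylor series at $0$ is a divergent power series in $s$ alone. Then
$\dbar g$ is flat at $0$, so
$$
\phi=\dbar g\w\bar\omega
$$
is a smooth $(0,2)$-form in $\C^3$ that is flat on $\{s=0\}$. Where $s\neq0$ we have
$\phi=\dbar(g\bar\omega)$ on $X$. Thus $\phi$ is formally exact at every point of $X$. There is even a $C^k$
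solution for each finite $k$, namely $(g-g_l)\bar\omega$, where $g_l$ is a Taylor polynomial of $g$ of high
degree.

Assume that $\dbar u=\phi$ with $u$ smooth on $X$ near $0$. The form $\bar\tau^{11}\dbar g$ is smooth in
$(t,s)$, and $p^*u+\bar\tau^{11}\dbar g$ is $\dbar$-closed. So it equals $\dbar v$ for a smooth function $v$ near
$0\in\C^2$. For $s\ne0$, let $v_j(s)$ be the coefficient of $\bar\tau^j$ in the Taylor series of $v$ at $\tau=0$.
It is $\bar s^j$ times the coefficient of $\bar t^j$, so $\lambda=v_{11}-v_{10}$ is smooth across $s=0$ and
divisible by $\bar s$.

In the coordinates $(\tau,s)$, the $d\bar s$-component of $p^*u$ is a smooth function of $(\zeta_1,\zeta_2,s)$.
Its coefficients of $\bar\tau^{10}$ and $\bar\tau^{11}$ are therefore equal. It follows that
$\partial\lambda/\partial\bar s=\partial g/\partial\bar s$, so $g-\lambda$ is holomorphic near $0$. Since $\lambda$
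is divisible by $\bar s$, the function $g-\lambda$ has the same Taylor series as $g$. This series diverges, so
there is no smooth solution.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\begin{thebibliography}{99}

\bibitem{AS1}\listing{M.\ Andersson, H.\ Samuelsson}
{Weighted Koppelman formulas and the $\dbar$-equation on an analytic space}
{J.\ Funct.\ Anal.\ {\bf 261} (2011), 777--802}

\bibitem{AS2}\listing{M.\ Andersson, H.\ Samuelsson}
{A Dolbeault--Grothendieck lemma on complex spaces via Koppelman formulas}
{Invent.\ Math.\ {\bf 190} (2012), 261--297}

\bibitem{AW}\listing{M.\ Andersson, E.\ Wulcan}
{Residue currents with prescribed annihilator ideals}
{Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 40} (2007), 985--1007}

\bibitem{Ba}\listing{A.\ Baran}
{A Dolbeault--Grothendieck resolution for singular spaces}{arXiv:1707.04309}

\bibitem{BCM}\listing{E.\ Bierstone, J.-B.\ Campesato, P.\ D.\ Milman}
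{$\mathcal C^m$ solutions of semialgebraic or definable equations}{arXiv:2010.13815}

\bibitem{BM}\listing{E.\ Bierstone, P.\ D.\ Milman}
{Composite differentiable functions}{Ann.\ of Math.\ {\bf 116} (1982), 541--558}

\bibitem{BMP}\listing{E.\ Bierstone, P.\ D.\ Milman, W.\ Paw\l ucki}
{Composite differentiable functions}{Duke Math.\ J.\ {\bf 83} (1996), 607--620}

\bibitem{DM}\listing{L.\ van den Dries, C.\ Miller}
{Geometric categories and o-minimal structures}{Duke Math.\ J.\ {\bf 84} (1996), 497--540}

\bibitem{Fe}\listing{A.\ Ferrari}
{Cohomology and holomorphic differential forms on complex analytic spaces}
{Ann.\ Scuola Norm.\ Sup.\ Pisa {\bf 24} (1970), 65--77}

\bibitem{HP}\listing{G.\ Henkin, P.\ Polyakov}
{The Grothendieck--Dolbeault lemma for complete intersections}
{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ {\bf 308} (1989), 405--409}

\bibitem{Jo}\listing{C.\ J\"order}
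{On the Poincar\'e lemma for reflexive differential forms}{arXiv:1401.7495}

\bibitem{Ma}\listing{B.\ Malgrange}
{Ideals of differentiable functions}{Oxford University Press, 1966}

\bibitem{Re}\listing{H.-J.\ Reiffen}
{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}
{Math.\ Z.\ {\bf 101} (1967), 269--284}

\bibitem{Sp}\listing{D.\ C.\ Spencer}
{Overdetermined systems of linear partial differential equations}
{Bull.\ Amer.\ Math.\ Soc.\ {\bf 75} (1969), 179--239}

\bibitem{VW}\listing{D.\ Vogt, M.\ J.\ Wagner}
{Charakterisierung der Quotientenr\"aume von $s$ und eine Vermutung von Martineau}
{Studia Math.\ {\bf 67} (1980), 225--240}

\end{thebibliography}

\end{document}
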